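\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ch}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Cartan-Eilenberg categories of unbounded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

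\begin{abstract}
By a theorem of Guill\'en, Navarro, Pascual and Roig, every additive cotriple makes the category of non-negative chain complexes into a Cartan-Eilenberg category. We study the same statement for unbounded complexes. It holds if the cotriple preserves countable sums or sufficiently long chains, but it is false in general. We construct a complete and cocomplete abelian category with a projective generator whose derived category is not locally small, and in which some complex is not quasi-isomorphic to any complex of projectives. This answers a question of Herbera, Pitsch, Saor\'in and Virili, and shows that the relative model structure of Christensen and Hovey need not exist. For locally presentable categories, and already for modules over a polynomial ring $k[x]$, we prove that the statement holds for all additive cotriples if and only if the weak Vop\v{e}nka principle holds.
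\end{abstract}

\maketitle
\tableofcontents

In an abelian category with enough projective objects, every bounded below complex has a projective resolution, unique up to homotopy. F.~Guill\'en, V.~Navarro, P.~Pascual and A.~Roig built an approach to homotopical algebra on this fact \cite{GNPR}. Given a category with strong and weak equivalences, they define cofibrant objects by a lifting property, and they speak of a left Cartan-Eilenberg category when every object has a cofibrant model. Their acyclic models results rest on the following theorem (\cite{GNPR}, Theorem 6.1.5). If $G$ is an additive cotriple on an additive category $\A$, and $\Sc$ is a class of summable morphisms compatible with $G$, for instance the class $\Sc_h$ of homotopy equivalences, then
$$
(\Ch_{\ge 0}(\A),\,\Sc,\,G^{-1}(\Sc))\ \text{ is a left Cartan-Eilenberg category.}\eqno{(0.1)}
$$
No further condition is imposed on $\A$ or on $G$. Our purpose is to find out when $(0.1)$ remains true for the category $\Ch(\A)$ of unbounded complexes.

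This problem contains the one of resolving unbounded complexes, which goes back to N.~Spaltenstein \cite{Sp}. For a projective class on a bicomplete abelian category, J.~D.~Christensen and M.~Hovey proved that the relative model structure on $\Ch(\A)$ exists if and only if there are cofibrant replacements, and they constructed these under two alternative smallness hypotheses (\cite{CH}, Theorem 2.2). Other sufficient conditions are known: a relative form of Roos' axiom (\cite{CNPS}, \cite{HPSV}) and, for ordinary projectives, local presentability (\cite{PS}). The general case was left open. In the dual language, D.~Herbera, W.~Pitsch, M.~Saor\'in and S.~Virili ask whether every complex in a complete abelian category with enough injectives has a DG-injective resolution (\cite{HPSV}, Question (Q.1)). They also leave open whether the derived category is then locally small. The classical example of a large derived category (see \cite{CN}) has neither enough projectives nor enough injectives.

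We first extend $(0.1)$ to unbounded complexes when $G$ preserves countable sums, and, for $\Sc=\Sc_h$, when $G$ preserves colimits of $\kappa$-chains for some $\kappa$ (Theorem \ref{exist}). This covers the functor categories of \cite{GNPR}. The methods here are known, and the results are close to those of \cite{CH} and \cite{HKRS}.

Next we show that some hypothesis is necessary (Theorem \ref{big}). There is a bicomplete abelian category with a projective generator, and an exact cotriple on it, for which $G^{-1}(\Sc_h)$ is the class of quasi-isomorphisms and the derived category is not locally small. Hence the unbounded form of $(0.1)$ is false, the model structure of \cite{CH} need not exist, and both questions of \cite{HPSV} have a negative answer.

That category is not locally presentable, so one may still hope for a theorem valid for all cotriples on categories of modules. Our main result (Theorem \ref{main}) gives the exact strength of such a theorem:
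\begin{quote}
\emph{The unbounded form of $(0.1)$, with $\Sc=\Sc_h$, holds for every additive cotriple on every locally presentable additive category if and only if it holds for every additive cotriple on $k[x]$-modules, if and only if the weak Vop\v{e}nka principle is true.}
\end{quote}
The same is true for projective classes. By T.~Wilson's theorem \cite{Wi}, this principle is equivalent to the large cardinal axiom ``Ord is Woodin''. So the statement is false if there are no measurable cardinals, and true in $V_\delta$ for a Woodin cardinal $\delta$.

The sufficiency of the principle follows the arguments of \cite{AR1}, \cite{CGR} and \cite{CG}. The new part is its necessity. C.~Casacuberta and J.~J.~Guti\'errez \cite{CG} proved that the principle is equivalent to the reflectivity of all subcategories closed under products and fibres in the homotopy categories of stable locally presentable model categories. Here the non-reflective subcategory has to be triangulated and, above all, it has to come from a cotriple.

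We work in G\"odel-Bernays set theory with global choice. Section 3 needs only ZFC. Throughout, $k$ is an arbitrary field.

\section{Cofibrant complexes}

In this section we translate the notions of \cite{GNPR} into the language of the homotopy category, and we obtain one sufficient and one necessary condition for the existence of cofibrant models.

\subsection{Triangulated classes of morphisms}

\begin{nada}
Let $\A$ be an additive category. We write $\K(\A)$ for the homotopy category of $\Ch(\A)$ and $[X,Y]$ for its groups of morphisms. A class $\Sc$ of chain maps is \emph{triangulated} if it consists of the maps whose cone lies in a thick subcategory $\Gamma$ of $\K(\A)$. Then $\Ch(\A)[\Sc^{-1}]$ is the Verdier quotient $\K(\A)/\Gamma$. We say that $\Sc$ is closed under countable sums, or under products, if $\Gamma$ is. These classes take the place of the summable classes of \cite{GNPR}. The class $\Sc_h$ corresponds to $\Gamma=0$.
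\end{nada}

\begin{nada}\label{cof}
Let $\Sc\subset\W$ be triangulated classes, with thick subcategories $\Gamma\subset\Zc$. A complex $M$ is \emph{cofibrant} if $\Ch(\A)[\Sc^{-1}](M,-)$ sends $\W$ to bijections. A \emph{cofibrant model} of $X$ is a morphism $M\to X$ of $\Ch(\A)[\Sc^{-1}]$, with $M$ cofibrant, which becomes invertible in $\Ch(\A)[\W^{-1}]$. The triple $(\Ch(\A),\Sc,\W)$ is a \emph{left Cartan-Eilenberg category} if every complex has a cofibrant model. In that case $\Ch(\A)[\W^{-1}]$ is equivalent to a full subcategory of $\Ch(\A)[\Sc^{-1}]$ (\cite{GNPR}, Theorem 2.3.2).

By the long exact sequence of a triangle, $M$ is cofibrant if and only if every morphism of $\K(\A)/\Gamma$ from $M$ to an object $Z$ of $\Zc$ is zero. Such a morphism is a fraction $M\to Z'\leftarrow Z$ with $Z'\in\Zc$, so the condition $[M,\Zc]=0$ is sufficient. If $\Sc=\Sc_h$ it is also necessary.
\end{nada}

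\begin{nada}
Let $(G,\varepsilon,\delta)$ be an additive cotriple on $\A$, extended degree-wise to complexes. A triangulated class $\Sc$ is \emph{compatible} with $G$ if $G(\Sc)\subset\Sc$. Then $\W=G^{-1}(\Sc)$ is the triangulated class associated to $\Zc=G^{-1}(\Gamma)$. The class $\Sc_h$ is always compatible with $G$, and we put $\W_G=G^{-1}(\Sc_h)$.
\end{nada}

\begin{lemma}\label{basic}
Let $\Sc$ be a triangulated class compatible with $G$. Then,
\begin{enumerate}[(1)]
\item $GK$ is cofibrant, for every complex $K$;
\item $Z\in\Zc$ if and only if $\varepsilon_Z$ factors in $\K(\A)$ through an object of $\Gamma$; and
\item if $\A$ has products and $\Sc$ is closed under products, so is $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cotriple descends to $\K(\A)/\Gamma$. There, any $f:GK\to Z$ equals $\varepsilon_Z\circ Gf\circ\delta_K$, so it vanishes if $GZ\in\Gamma$. This proves (1). If $\varepsilon_Z$ factors through $Y\in\Gamma$, then $1_{GZ}=G\varepsilon_Z\circ\delta_Z$ factors through $GY\in\Gamma$, so $GZ\in\Gamma$. The converse is clear, and we have (2). Finally, the counit of $\prod Z_i$ factors through $\prod GZ_i$, so (3) follows from (2).
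\end{proof}

\subsection{A sufficient condition}
A \emph{weak reflection} of $X$ in $\Zc$ is a morphism $X\to Z$ of $\K(\A)$, with $Z\in\Zc$, through which every morphism from $X$ to an object of $\Zc$ factors. The next result is the dual of an argument of A.~Neeman \cite{Ne}; see also \cite{CGR}.

\begin{proposition}\label{weak}
Let $\A$ be an additive category with countable sums, and let $\Sc\subset\W$ be triangulated classes. If every complex has a weak reflection in $\Zc$, then $(\Ch(\A),\Sc,\W)$ is a left Cartan-Eilenberg category.
\end{proposition}

\begin{proof}
Let $u:X\to Z$ be a weak reflection, $c:Z\to C$ its cone, $v:C\to Z'$ a weak reflection and $w:Y\to Z$ the fibre of $vc$. Then $Y\in\Zc$. Since $vcu=0$, we have $u=wu'$ for some $u'$, and $u'=tu$ for some $t:Z\to Y$. So $e=wt$ satisfies $eu=u$.

If $f:Z\to Z''$ satisfies $fu=0$, with $Z''\in\Zc$, then $f$ factors through $c$, hence through $vc$, and therefore $fe=0$. Taking $f=1-e$ shows that $e$ is idempotent. Idempotents split in $\K(\A)$ (\cite{BN}, Proposition 3.2), so $e$ has an image $L\in\Zc$. The two properties of $e$ say that $X\to L$ induces bijections $[L,Z'']\cong[X,Z'']$ for all $Z''\in\Zc$. Hence the fibre $M$ of $X\to L$ satisfies $[M,\Zc]=0$, and $M\to X$ is a cofibrant model.
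\end{proof}

\subsection{A necessary condition}

\begin{nada}
Let $\A$ be an abelian category with countable sums and $\Pc$ a class of objects closed under retracts. A morphism is \emph{$\Pc$-epic} if $\A(P,-)$ makes it surjective for all $P\in\Pc$. We call $\Pc$ a \emph{projective class} if every object receives a $\Pc$-epic morphism from an object of $\Pc$. It is then closed under the sums which exist in $\A$. A chain map is a \emph{$\Pc$-equivalence} if $\A(P,-)$ makes it a quasi-isomorphism for all $P\in\Pc$. These maps form a triangulated class $\W_\Pc$. A \emph{$\Pc$-complex} is a complex with all its terms in $\Pc$.

For an additive cotriple $G$, the retracts of the objects $GY$ form a projective class $\Pc_G$. By Lemma \ref{basic}(1), $\W_G\subset\W_{\Pc_G}$.
\end{nada}

\begin{lemma}\label{domin}
Let $\Zc_0$ be the class of complexes $Z$ such that $[K,Z]=0$ for every $\Pc$-complex $K$. If $[M,\Zc_0]=0$, then $M$ is homotopy equivalent to a $\Pc$-complex.
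\end{lemma}

\begin{proof}
Choose a degree-wise $\Pc$-epic chain map $p:P\to M$ from a $\Pc$-complex, for instance from a sum of discs. Let $\Omega$ be its kernel, $C$ the cone of $\Omega\to P$, and $\pi:C\to M$ the map induced by $p$. For every $\Pc$-complex $K$ the sequence of complexes
$$0\lra\Hom_*(K,\Omega)\lra\Hom_*(K,P)\lra\Hom_*(K,M)\lra0$$
is exact. So the cone of $\pi$ is in $\Zc_0$, and $\pi$ has a section up to homotopy. This gives graded maps $s:M\to P$ and $h:M\to M$, of degrees $0$ and $1$, such that
$$e:=ps=1-dh-hd,$$
where $d$ is the differential of $M$. Put
$$\partial=sdp,\qquad u=s(1-dh),\qquad v=(1-hd)p.$$
Using $de=ed=d-dhd$ we find $\partial^2=0$, $\partial u=sed=ud$ and $dv=edp=v\partial$. So $Q=(P,\partial)$ is a $\Pc$-complex, and $u:M\to Q$ and $v:Q\to M$ are chain maps. Moreover,
$$vu=e-hed-deh=e-(dh'+h'd),\qquad h'=he+h^2d,$$
because $he-eh=dh^2-h^2d$. Thus $vu$ is homotopic to the identity. It follows that $M$ is isomorphic in $\K(\A)$ to the telescope of the idempotent $uv$ (\emph{loc.~cit.}\ in \cite{BN}), which is a $\Pc$-complex.
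\end{proof}

\begin{corollary}\label{nec}
Let $\W=\W_\Pc$, or let $\W=\W_G$ and $\Pc=\Pc_G$. If $(\Ch(\A),\Sc_h,\W)$ is a left Cartan-Eilenberg category, then every complex receives a $\Pc$-equivalence from a cofibrant $\Pc$-complex.
\end{corollary}

\begin{proof}
It suffices to check that $\Zc_0\subset\Zc$. This is clear for $\W_\Pc$. For $\W_G$, if $Z\in\Zc_0$ then $[GZ,Z]=0$, and Lemma \ref{basic}(2) applies.
\end{proof}

For $\W=\W_\Pc$, the cofibrant $\Pc$-complexes are the cofibrant objects of Christensen and Hovey (\cite{CH}, Lemma 2.4).

\section{Existence of cofibrant models}

In this section we prove the positive results, first under a hypothesis on the cotriple and then under a hypothesis on the universe of sets.

\subsection{Cotriples which preserve sums or chains}

\begin{theorem}\label{exist}
Let $G$ be an additive cotriple on an additive category $\A$, and let $\Sc$ be a triangulated class compatible with $G$. Then $(\Ch(\A),\Sc,G^{-1}(\Sc))$ is a left Cartan-Eilenberg category in each of the following cases.
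\begin{enumerate}[(1)]
\item $\A$ has countable sums, $G$ preserves them, and $\Sc$ is closed under them.
\item $\A$ is cocomplete, $G$ preserves colimits of $\kappa$-indexed chains for some infinite regular cardinal $\kappa$, and $\Sc=\Sc_h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $BX$ be the direct sum totalisation of the standard construction $(G^{p+1}X)_{p\ge0}$. Since $G$ commutes with this totalisation, the extra degeneracy $\delta$ shows that $GBX\to GX$ is a homotopy equivalence. It remains to see that $BX$ is cofibrant.

The subcomplex $F_p$ formed by the columns $0,\dots,p$ is cofibrant, by Lemma \ref{basic}(1) and induction. So any chain map $F_p\to Z'$, with $Z'\in\Zc$, factors in $\K(\A)$ through an object of $\Gamma$. The same is then true for $\bigoplus F_p$, which is therefore cofibrant. Finally, $BX$ is homotopy equivalent to the cone of an endomorphism of $\bigoplus F_p$.

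(2) Let $TY$ be the cone of $\varepsilon_Y$ and $\eta:Y\to TY$ the inclusion. By Lemma \ref{basic}(2), $Y\in\Zc$ if and only if $\eta$ has a retraction in $\Ch(\A)$. We use G.~M.~Kelly's construction of free algebras \cite{Ke}. Define a chain $(X_\alpha,i_{\beta\alpha})_{\alpha\le\kappa}$ and maps $x_\beta:TX_\beta\to X_{\beta+1}$ as follows. Put $X_0=X$ and take colimits at limit ordinals. Let $x_\alpha$ be the joint coequaliser of the pairs
$$Ti_{\beta\alpha},\ \eta\, i_{\beta+1,\alpha}\,x_\beta:TX_\beta\lra TX_\alpha\qquad(\beta<\alpha),$$
and put $i_{\alpha,\alpha+1}=x_\alpha\eta$. The maps $x_\alpha$ are compatible, so they define a retraction $TX_\kappa=\operatorname{colim}TX_\alpha\to X_\kappa$ of $\eta$. Hence $X_\kappa\in\Zc$.

If $z:TZ\to Z$ is a retraction of $\eta$, any $f_0:X\to Z$ extends inductively to maps $f_\alpha:X_\alpha\to Z$, by the rule $f_{\alpha+1}x_\alpha=z\circ Tf_\alpha$. So $X\to X_\kappa$ is a weak reflection, and Proposition \ref{weak} applies.
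\end{proof}

\begin{remark}
The cotriples on $\mathbf{Cat}(\mathcal X,\A)$ induced by a cotriple on $\mathcal X$, or by a set of models, preserve sums. So (1) extends \cite{GNPR}, Theorem 6.2.3, to unbounded complexes for these cotriples. For $\Sc=\Sc_h$, part (1) corresponds to Case A of \cite{CH}, Theorem 2.2.
\end{remark}

\subsection{The weak Vop\v{e}nka principle}

\begin{nada}\label{wvp}
A graph is a set with a binary relation. The \emph{weak Vop\v{e}nka principle} (WVP) says that $\mathrm{Ord}^{op}$ has no full embedding into the category of graphs. By \cite{Wi}, it is equivalent to the following statement, which is the form we use: there is no sequence of graphs $(H_\alpha)_{\alpha\in\mathrm{Ord}}$ such that a homomorphism $H_\alpha\to H_\beta$ exists if and only if $\alpha\ge\beta$.
\end{nada}

\begin{proposition}\label{wvppos}
Assume WVP. Let $\A$ be a locally presentable additive category, and let $\Sc\subset\W$ be triangulated classes, with $\W$ closed under products. Then $(\Ch(\A),\Sc,\W)$ is a left Cartan-Eilenberg category.
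\end{proposition}

\begin{proof}
Suppose that $X$ has no weak reflection in $\Zc$. We define chain maps $X\to Z_\alpha$, with $Z_\alpha\in\Zc$, by recursion. The map $u:X\to\prod_{\beta<\alpha}Z_\beta$ is not a weak reflection, so some $v:X\to Z'$ with $Z'\in\Zc$ does not factor through it. We take $(u,v):X\to Z_\alpha:=\prod_{\beta<\alpha}Z_\beta\times Z'$.

There is a chain map $Z_\alpha\to Z_\beta$ under $X$ if and only if $\alpha\ge\beta$. But the category of complexes under $X$ is locally presentable, so it embeds fully into the category of graphs (\cite{AR2}, Theorem 2.65). This contradicts WVP. Now apply Proposition \ref{weak}.
\end{proof}

\section{An abelian category without enough cofibrant complexes}

In this section we give an example in which the terms of a resolution would have to grow strictly from each degree to the next. For a complex which is not bounded below, this produces an infinite descending sequence of cardinals.

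\subsection{The example}

\begin{nada}
Let $NV=V^{**}$ be the double dual functor on $k$-vector spaces. It is exact, and $\dim NV>\dim V$ if $V$ has infinite dimension. Let $\B$ be the category of pairs $(V,a)$, where $a:NV\to V$ is a linear map with $a\circ Na=0$. A morphism is a linear map $f$ such that $fa=a\circ Nf$. We regard a vector space as an object of $\B$ by taking $a=0$.

The forgetful functor $U$ has a left adjoint $T$. It is given by $TV=V\oplus NV$, with structure map $(0,N\pr_1)$; the extension of $f:V\to UM$ to $TV$ is $(f,a\circ Nf)$. Put $G=TU$.

Let $H$ be a vector space of countably infinite dimension. Let $X$ be the complex of $\B$ with $X_n=H$ for all $n\in\mathbb Z$ and with zero differential.
\end{nada}

\begin{theorem}\label{big}
With the previous notation,
\begin{enumerate}[(1)]
\item $\B$ is a complete and cocomplete abelian category with a projective generator, $G$ is an exact cotriple, and $\W_G$ is the class of quasi-isomorphisms;
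\item $X$ is not quasi-isomorphic to any complex of projective objects; and
\item the morphisms from $X$ to $k$ in the derived category $\mathbf D(\B)$ do not form a set.
\end{enumerate}
In particular, $(\Ch(\B),\Sc_h,\W_G)$ is not a left Cartan-Eilenberg category, and the quasi-isomorphisms are not the weak equivalences of any Quillen model structure on $\Ch(\B)$.
\end{theorem}

The last assertion follows from (3), since either structure would make $\mathbf D(\B)$ locally small. We prove (1) and (2) now, and (3) in the next subsection.

\begin{proof}[Proof of (1) and (2)]
Limits are computed on the underlying spaces. So are cokernels, because $N$ is exact. Hence $\B$ is abelian and complete, and $Tk$ is a projective generator. Every object is the cokernel of a morphism between free objects $TV$, and free objects have sums, so $\B$ is cocomplete. The functors $T$ and $U$ are exact. If $Z$ is acyclic, then $UZ$ is contractible, and so is $GZ$. If $GZ$ is contractible, so is the direct summand $UZ$ of $UGZ$. This proves (1).

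For $M=(V,a)$ put $tM=V/a(NV)$. Since $a\circ Na=0$, there is a natural sequence of vector spaces
$$0\lra NtM\stackrel{a}{\lra}UM\lra tM\lra0.$$
It is exact if $M$ is free, hence if $M$ is projective. For a complex $Q$ of projectives we obtain exact sequences
$$H_{n+1}(tQ)\lra NH_n(tQ)\lra H_n(Q)\lra H_n(tQ).$$
Suppose that every $H_n(Q)$ has dimension $\aleph_0$, and put $h_n=\dim H_n(tQ)$. The last three terms show that $h_n$ is infinite. So $NH_n(tQ)$ has uncountable dimension, greater than $h_n$, and the first three terms give $h_{n+1}>h_n$. Thus $h_0>h_{-1}>h_{-2}>\cdots$, which is impossible.
\end{proof}

\subsection{A proper class of morphisms}

\begin{proof}[Proof of Theorem \ref{big}(3)]
Consider the functor on graded vector spaces given by $(FE)_n=H\oplus NE_{n-1}$, and its initial chain
$$E^0=0,\qquad E^{\alpha+1}=FE^\alpha,\qquad E^\lambda=\operatorname{colim}_{\alpha<\lambda}E^\alpha,$$
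whose transition maps satisfy $i_{\beta+1,\alpha+1}=Fi_{\beta\alpha}$. By induction, they are all injective. Write $i=i_{\alpha,\alpha+1}$.

Step 1: the dimensions of the spaces $E^\alpha_0$ are unbounded. Otherwise, since $\dim E^\alpha_{n-1}\le\dim E^{\alpha+1}_n$, the dimension of $E_n^\alpha$ would be bounded for each $n\le0$. It would then be eventually equal to an infinite cardinal $\mu_n$. The equation $E_n^{\alpha+1}=H\oplus NE^\alpha_{n-1}$ gives $\mu_0>\mu_{-1}>\cdots$, which is impossible.

Step 2: a cofibrant complex. Let $P^\alpha_n=TE^\alpha_n=E_n^\alpha\oplus NE^\alpha_n$, with differential $d(e,w)=(0,\pr_2\,ie)$. The complexes $P^\beta$, $\beta\le\alpha$, form a continuous chain of degree-wise split monomorphisms in $\Ch(\B)$, because $T$ preserves colimits. The quotient $P^{\beta+1}/P^\beta=T(E^{\beta+1}/E^\beta)$ has zero differential. Hence $[P^\alpha,Z]=0$ for every acyclic $Z$ (\cite{CH}, Lemmas 2.4 and 2.7). Every morphism $P_n^\alpha\to k$ vanishes on $NE_n^\alpha$, which contains the boundaries. So
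$$\mathbf D(\B)(P^\alpha,k)=[P^\alpha,k]=(E_0^\alpha)^*.$$

Step 3: a complex quasi-isomorphic to $X$. Choose a graded linear retraction $r:E^{\alpha+1}\to E^\alpha$ of $i$. Put
$$Y_n=E^{\alpha+1}_n\oplus NE^\alpha_n,\qquad a=(0,N(r\pr_1)),\qquad d(e,w)=(0,\pr_2e).$$
Both $a$ and $d$ take values in the second summand and depend only on the first. Therefore $Y$ is a complex of $\B$. Its cycles in degree $n$ are $H\oplus NE_n^\alpha$, and its boundaries are $NE^\alpha_n$. So the projection $\pi:Y\to X$ onto $H$ is a quasi-isomorphism. Since $ri=1$, the formula $\theta(e,w)=(ie,w)$ defines a morphism $\theta:P^\alpha\to Y$ of $\Ch(\B)$.

Step 4. For $\varphi\in(E_0^\alpha)^*$, the form $\psi=\varphi r\pr_1$ is a morphism $Y\to k$ of $\Ch(\B)$. The morphism $\psi\pi^{-1}:X\to k$ of $\mathbf D(\B)$ satisfies $(\psi\pi^{-1})(\pi\theta)=\psi\theta=\varphi$. Thus $\mathbf D(\B)(X,k)$ maps onto $(E_0^\alpha)^*$ for every $\alpha$. By step 1, it is not a set.
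\end{proof}

\begin{remark}
The category $\B^{op}$ is complete and cocomplete and has an injective cogenerator. In it, $X$ has no DG-injective resolution, and the derived category is not locally small. This settles the questions of \cite{HPSV} recalled in the introduction.
\end{remark}

\section{Cotriples on categories of modules}

In this section we reproduce the previous example inside a category of modules. A descending sequence of ordinals takes the place of the descending sequence of cardinals. By Proposition \ref{wvppos}, this can only be done if WVP fails.

\subsection{The main theorem}

\begin{theorem}\label{main}
For any field $k$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The weak Vop\v{e}nka principle holds.
\item[(ii)] For every additive cotriple $G$ on a locally presentable additive category $\A$, and every triangulated class $\Sc$ compatible with $G$ and closed under products, $(\Ch(\A),\Sc,G^{-1}(\Sc))$ is a left Cartan-Eilenberg category.
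\item[(iii)] For every projective class $\Pc$ on a locally presentable abelian category $\A$, $(\Ch(\A),\Sc_h,\W_\Pc)$ is a left Cartan-Eilenberg category.
\item[(iv)] For every additive cotriple $G$ on the category $\A$ of $k[x]$-modules, $(\Ch(\A),\Sc_h,\W_G)$ is a left Cartan-Eilenberg category.
\item[(v)] For every projective class $\Pc$ of $k[x]$-modules, every complex receives a $\Pc$-equivalence from a $\Pc$-complex.
\end{itemize}
\end{theorem}

\begin{proof}
The class $\W_\Pc$ is closed under products, and so is $G^{-1}(\Sc)$, by Lemma \ref{basic}(3). Hence (i) implies (ii) and (iii), by Proposition \ref{wvppos}. Clearly (ii) implies (iv), and (iii) implies (v) by Corollary \ref{nec}.

If (i) fails, Proposition \ref{poly} below provides an additive cotriple $G'$ on $k[x]$-modules and a complex which receives no $\Pc_{G'}$-equivalence from a $\Pc_{G'}$-complex. Then (v) fails, and so does (iv), by Corollary \ref{nec}.
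\end{proof}

\subsection{From graphs to pointed modules}
The next lemma is an elementary form of an idea of A.~Prze\'zdziecki \cite{Pr}: a linearisation remembers homomorphisms if it records countable configurations. A \emph{pointed module} is a module with a distinguished element, and a \emph{pointed map} is a module map which preserves it.

\begin{nada}
Let $H$ be a graph with at least one edge and no isolated vertices. Let $V$ and $E$ be its sets of vertices and edges, and $\partial_0,\partial_1:E\to V$ the endpoint maps. Put $\Omega=E^{\mathbb N}$ and $\Omega'=V\times\Omega$, and consider the maps
\begin{itemize}
\item $l,r:\Omega\to\Omega$, which take the subsequences of even and of odd terms;
\item $d_0,d_1:\Omega\to\Omega'$, given by $d_i(e_0,e_1,\dots)=(\partial_ie_0,(e_1,e_2,\dots))$;
\item the projections $\pi:\Omega'\to\Omega$ and $\Omega\to\{*\}$.
\end{itemize}
The vector spaces with bases $\Omega$, $\Omega'$ and $\{*\}$ form a representation of a fixed finite quiver. Let $\Lambda$ be its path algebra, and let $\ell(H)$ be the resulting $\Lambda$-module, pointed by $*$.
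\end{nada}

\begin{lemma}\label{lin}
There is a pointed map $\ell(H)\to\ell(H')$ if and only if there is a homomorphism $H\to H'$.
\end{lemma}

\begin{proof}
The construction is functorial, which gives one implication. Let $\varphi$ be a pointed map. For $\omega\in\Omega$, the coefficients of $\varphi(\omega)$ add up to $1$, so the size $n(\omega)$ of its support is positive. We have $n(l\omega),n(r\omega)\le n(\omega)$. Given $\omega_0,\omega_1,\ldots\in\Omega$, there is an $\omega$ with $lr^j\omega=\omega_j$ for all $j$. Hence $n$ is bounded. Fix $\omega$ with $n(\omega)$ maximal, and fix $y\in\supp\varphi(\omega)$.

For an edge $e$, let $\Sigma_e$ be the support of $\varphi(e,\omega)$, where $(e,\omega)\in\Omega$ denotes concatenation. The shift $\pi d_0=\pi d_1$ sends $\varphi(e,\omega)$ to $\varphi(\omega)$. By maximality, it maps $\Sigma_e$ bijectively onto $\supp\varphi(\omega)$. Consequently $d_i$ maps $\Sigma_e$ bijectively onto $\supp\varphi(\partial_ie,\omega)$, and $\pi$ maps this set bijectively onto $\supp\varphi(\omega)$.

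So for each vertex $v$ of $H$ there is a unique vertex $\psi(v)$ of $H'$ with $(\psi(v),y)\in\supp\varphi(v,\omega)$. If $(e',y)$ is the element of $\Sigma_e$ over $y$, then $\psi(\partial_ie)=\partial_ie'$ for $i=0,1$. Thus $\psi$ is a homomorphism.
\end{proof}

\begin{nada}\label{OM}
\emph{From now on we assume that WVP fails.} Let $(H_\alpha)$ be a sequence of graphs as in \ref{wvp}. The graph $H_{\alpha+1}$ is not empty, since it does not map to $H_{\alpha+2}$. So $H_\alpha$ has an edge, since it does not map to $H_{\alpha+1}$. We may therefore delete the isolated vertices without affecting the existence of homomorphisms.

Put $(M_\alpha,m_\alpha)=\ell(H_\alpha)$ and $(O_\alpha,o_\alpha)=\ell(2+\alpha,<)$. By Lemma \ref{lin},
\begin{itemize}
\item[(a)] there is a pointed map $O_\alpha\to O_\beta$ if and only if $\alpha\le\beta$;
\item[(b)] there is a pointed map $M_\alpha\to M_\beta$ if and only if $\alpha\ge\beta$.
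\end{itemize}
These are the only properties of these modules that we use.
\end{nada}

\subsection{Marked spaces}

\begin{nada}
A \emph{marked space} $E$ consists of a vector space $|E|$, two $\Lambda$-modules $E^\pm$, and two $k$-linear maps $\iota^\pm:|E|\to E^\pm$. Morphisms are defined in the obvious way. For an ordinal $\alpha$, consider the subspaces
$$
\begin{aligned}
E^{\ge\alpha}&=\{v\in|E| : \iota^+v=f(o_\alpha)\text{ for some }f\in\Hom_\Lambda(O_\alpha,E^+)\},\\
E^{<\alpha}&=\{v\in|E| : \iota^-v=f(m_\alpha)\text{ for some }f\in\Hom_\Lambda(M_\alpha,E^-)\}.
\end{aligned}
$$
They are functorial in $E$ and commute with products. By \ref{OM}, the first family decreases with $\alpha$ and the second increases. Define the additive functor
$$\tau_\alpha E=|E|/(E^{<\alpha}+E^{\ge\alpha+1}).$$

We say that $E$ is \emph{bounded} if $|E|=E^{<\alpha}$ for some $\alpha$. For any $E$ the chain $(E^{<\alpha})$ is eventually constant. Replacing $|E|$ by its final value gives a bounded subobject $E_b$. Every morphism from a bounded marked space to $E$ factors through $E_b$.
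\end{nada}

\begin{nada}
An \emph{ordinal graded space} is a family $T=(T_\alpha)_{\alpha\in\mathrm{Ord}}$ of vector spaces which vanish for all large $\alpha$. If $E$ is bounded, then $\tau E=(\tau_\alpha E)$ is such a family.

Let $L_\alpha$ be the marked space with $|L_\alpha|=k$, $L_\alpha^+=O_\alpha$ and $L_\alpha^-=M_{\alpha+1}$, where $\iota^\pm(1)$ are the base points. For an ordinal graded space $T$, put
$$L(T)=\prod_\alpha\,(L_\alpha\otimes_kT_\alpha),\qquad\text{so that}\qquad |L(T)|=\prod_\alpha T_\alpha.$$
\end{nada}

\begin{lemma}\label{tau}
\begin{enumerate}[(1)]
\item The $\beta$-th projection induces an isomorphism $\tau_\beta L(T)\cong T_\beta$.
\item If $I$ is a set of ordinals, then $E=\bigoplus_{\beta\in I}L_\beta$ is bounded. The space $\tau_\beta E$ is one-dimensional, spanned by the generator $1_\beta$ of $|L_\beta|$, if $\beta\in I$, and it is zero otherwise.
\end{enumerate}
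\end{lemma}

\begin{proof}
If $\beta\le\alpha$, then $(L_\alpha\otimes T_\alpha)^{\ge\beta}=T_\alpha$, by \ref{OM}(a). Conversely, suppose that $f:O_\beta\to O_\alpha\otimes T_\alpha$ sends $o_\beta$ to $o_\alpha\otimes v$, with $v\ne0$. Composing with a linear form which is $1$ on $v$ gives a pointed map $O_\beta\to O_\alpha$, so $\beta\le\alpha$. In the same way, $(L_\alpha\otimes T_\alpha)^{<\beta}$ is $T_\alpha$ if $\alpha<\beta$ and is zero otherwise. Taking products,
$$L(T)^{<\beta}=\prod_{\alpha<\beta}T_\alpha,\qquad L(T)^{\ge\beta+1}=\prod_{\alpha>\beta}T_\alpha,$$
which proves (1).

In (2), the summands of index less than $\beta$ lie in $E^{<\beta}$, and those of index greater than $\beta$ lie in $E^{\ge\beta+1}$. If $\beta\in I$, the projection onto $L_\beta$ shows that $1_\beta$ is not zero in $\tau_\beta E$.
\end{proof}

\begin{nada}
For a family $T=(T_\beta)$ of vector spaces and an ordinal $\alpha>0$, let $N_\alpha T$ be the quotient of $\prod_{\beta<\alpha}T_\beta$ by the families which vanish on some interval $[\beta_0,\alpha)$ with $\beta_0<\alpha$. Put $N_0T=0$. Each $N_\alpha$ is an exact functor, being a filtered colimit of products.

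If $T$ is an ordinal graded space, so is $NT=(N_\alpha T)$. Restriction of families gives natural surjections $\nu_\alpha:\prod_\beta T_\beta\to N_\alpha T$, and hence a natural linear map $\nu:|L(T)|\to|L(NT)|$. In this section, this functor $N$ plays the role of the double dual.
\end{nada}

\subsection{The cotriple}

\begin{nada}
Let $\A$ be the category of quadruples $Z=(Z',Z'',a,b)$, where $Z'$ and $Z''$ are marked spaces and
$$a:|Z'|\to|Z''|,\qquad b:|Z''|\to|Z'|$$
are linear maps with $ab=0$. A morphism is a pair of morphisms of marked spaces which commutes with $a$ and $b$. So $\A$ is the category of modules over a finitely generated $k$-algebra. We identify a marked space $E$ with the object $(E,0,0,0)$.

A \emph{string} $c=(E_0,E_1,E_2,a,b)$ consists of three marked spaces and two linear maps $a:|E_0|\to|E_1|$ and $b:|E_1|\to|E_2|$. We call $E_0$ its \emph{top}. Define a functor $\Phi$ from strings to $\A$ by
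$$\Phi c=(E_0\oplus E_2,\,E_1,\,a,\,b),$$
where $a$ is extended by zero on $|E_2|$. It has a right adjoint, which sends $Z$ to the string $(Z',Z'',\operatorname{Ker}a,a,b)$. Here $\operatorname{Ker}a\subset|Z'|$ is marked by the two modules of $Z'$.
\end{nada}

\begin{nada}
A string is \emph{dense} if, for every $\alpha$, the composites
$$|E_0|\stackrel a\lra|E_1|\lra\tau_\alpha E_1,\qquad |E_1|\stackrel b\lra|E_2|\lra\tau_\alpha E_2$$
are surjective. To a bounded marked space $E$ we associate, functorially, the string
$$C(E)=(E,\ L(\tau E),\ L(N\tau E),\ a,\ \nu),$$
where $a:|E|\to\prod_\alpha\tau_\alpha E$ is the canonical map. It is dense, by Lemma \ref{tau}(1).

Let $\D$ be the additive category of pairs $(c,r)$, where $c$ is a dense string with bounded top $E_0$, and $r:c\to C(E_0)$ is a morphism of strings which is the identity on $E_0$. A morphism $(c,r)\to(c',r')$ is a morphism of strings $f=(f_0,f_1,f_2)$ such that $r'f=C(f_0)r$.
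\end{nada}

\begin{lemma}
The forgetful functor from $\D$ to strings has a right adjoint.
\end{lemma}

\begin{proof}
Let $c$ be a string, put $E=(E_0)_b$, and let
$$c^\sharp=(E,\ E_1\oplus L(\tau E),\ E_2\oplus L(N\tau E),\ (a,a),\ b\oplus\nu).$$
It has projections to $c$ and to $C(E)$; call the second one $r$. Given $(c',r')$ in $\D$ and $f:c'\to c$, the map $f_0$ factors through $E$. So $f$ has a unique lifting $\tilde f:c'\to c^\sharp$ such that $r\tilde f=C(f_0)r'$.

Images of dense strings are dense, and so are sums of dense substrings. Hence $c^\sharp$ has a largest dense substring $c^\flat$, and $\tilde f$ factors uniquely through it. The top of $c^\flat$ is $E$, because $c^\sharp$ has a dense substring with underlying spaces $|E|$, $a|E|$ and $ba|E|$, and with the same modules as $c^\sharp$. Therefore $(c^\flat,r)$ is an object of $\D$ with the required universal property.
\end{proof}

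\begin{nada}\label{PE}
Composing the two adjunctions, we see that $(c,r)\mapsto\Phi c$ is a left adjoint functor $\D\to\A$. Let $G$ be the associated additive cotriple on $\A$, and put $\Pc=\Pc_G$. By the triangle identities, $\Pc$ consists of the retracts of the objects $\Phi c$ with $(c,r)\in\D$.

In particular, $P(E):=\Phi C(E)$ is in $\Pc$ for every bounded $E$. The inclusion and the projection of the summands give morphisms of $\A$
$$L(N\tau E)\stackrel{i}{\lra}P(E)\stackrel{q}{\lra}E,\qquad qi=0.$$
\end{nada}

\begin{nada}\label{Rt}
For $Z$ in $\A$, let $R_\alpha Z$ be the image of $|Z''|\stackrel b\to|Z'|\to\tau_\alpha Z'$. We obtain an exact sequence of additive functors on $\A$
\begin{equation}\label{ses}
0\lra R_\alpha Z\lra\tau_\alpha Z'\lra t_\alpha Z\lra0.
\end{equation}
If $(c,r)\in\D$, density gives $R_\alpha\Phi c=\tau_\alpha E_2$ and $t_\alpha\Phi c=\tau_\alpha E_0$. So $tP=(t_\alpha P)$ is an ordinal graded space for every $P\in\Pc$. By Lemma \ref{tau}(1), the component $r_2$ of $r$ induces a map
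$$\rho_\alpha:R_\alpha\Phi c=\tau_\alpha E_2\lra N_\alpha(\tau E_0)=N_\alpha(t\Phi c).$$
\end{nada}

The following lemma is the reason for imposing density.

\begin{lemma}\label{nat}
The maps $\rho_\alpha$ commute with all morphisms $\Phi c\to\Phi\hat c$ of $\A$, where $(c,r)$ and $(\hat c,\hat r)$ are in $\D$. Hence they extend to a natural transformation $\rho_\alpha:R_\alpha\Rightarrow N_\alpha t$ on the full subcategory $\Pc$.
\end{lemma}

\begin{proof}
Let $f=(f',f'')$ be such a morphism. The component $r_1$ of $r$ induces maps $\sigma_\beta:\tau_\beta E_1\to\tau_\beta E_0$, and $\hat r_1$ induces maps $\hat\sigma_\beta$. We claim that
$$\hat\sigma_\beta\circ\tau_\beta(f'')=t_\beta(f)\circ\sigma_\beta.$$
By density it is enough to evaluate both sides on the class of $ae$, for $e\in|E_0|$. Write $f'(e,0)=(\hat e_0,\hat e_2)$. Then $f''ae=a\hat e_0$, and both sides give the class of $\hat e_0$.

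Every element of $R_\alpha\Phi c$ is the class $[by]$ of some $by$, with $y\in|E_1|$. Since $r$ is a morphism of strings, $\rho_\alpha[by]=\nu_\alpha((\sigma_\beta[y])_\beta)$. Using the claim,
$$\rho_\alpha R_\alpha(f)[by]=\rho_\alpha[bf''y]=\nu_\alpha\big((t_\beta(f)\sigma_\beta[y])_\beta\big)=N_\alpha(tf)\,\rho_\alpha[by].$$
Finally, a natural transformation between functors defined on $\A$ extends uniquely from a full subcategory to the retracts of its objects.
\end{proof}

\subsection{A complex without resolution}

\begin{proposition}\label{nores}
Let $D$ be a non-zero vector space. Let $X$ be the complex of $\A$ with $X_n=L_0\otimes D$ for all $n\in\mathbb Z$ and with zero differential. There is no $\Pc$-equivalence from a $\Pc$-complex to $X$.
\end{proposition}

\begin{proof}
Suppose that $p:Q\to X$ is one. Since $X$ has zero differential, for every $P\in\Pc$ we have:
\begin{itemize}
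\item[(a)] every morphism $P\to X_n$ is of the form $pf$, with $f:P\to Q_n$ and $df=0$;
\item[(b)] if $g:P\to Q_{n-1}$ satisfies $dg=0$ and $pg=0$, then $g=df$ for some $f$ with $pf=0$.
\end{itemize}
In (b), the condition $pf=0$ is achieved by subtracting a cycle given by (a).

For a morphism $g:L_\alpha\to Q_n$, let $\bar g$ be the class of $g(1)$ in $\tau_\alpha Q_n'$. We call $g$ \emph{essential} if $dg=0$, $pg=0$, $\bar g\in R_\alpha Q_n$, and the cycle $\rho_\alpha\bar g$ is not a boundary in the complex $N_\alpha(tQ)$. Let $I_n$ be the class of ordinals $\alpha$ for which there is an essential morphism $L_\alpha\to Q_n$. It is a set, because $N_\alpha(tQ_n)=0$ for large $\alpha$.

Step 1: construction of essential morphisms. Let $I$ be a non-empty set of ordinals, $\gamma=\sup\{\beta+1:\beta\in I\}$ and $E=\bigoplus_{\beta\in I}L_\beta$. Suppose that $f:P(E)\to Q_n$ satisfies $dfi=0$ and $pfi=0$. Suppose also that, for each $\beta\in I$, the element $e_\beta=t_\beta(f)(1_\beta)$ is a cycle of $t_\beta Q$ which is not a boundary. We claim that $\gamma\in I_n$.

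Let $u\in N_\gamma(\tau E)$ be the class of the family $(1_\beta)_{\beta\in I}$, extended by zero outside $I$. Let $j:L_\gamma\to L(N\tau E)$ be the map $-\otimes u$ into the factor of index $\gamma$, and put $g=fij$. Then $dg=0$ and $pg=0$. The class of $ij(1)$ lies in $R_\gamma P(E)$, and $\rho_\gamma$ sends it to $u$. So $\bar g\in R_\gamma Q_n$ and, by Lemma \ref{nat},
$$\rho_\gamma\bar g=N_\gamma(tf)(u),$$
which is the class of the family $(e_\beta)_{\beta\in I}$. Since $N_\gamma$ is exact, $H_n(N_\gamma tQ)=N_\gamma(H_ntQ)$. Under this identification, the homology class of $\rho_\gamma\bar g$ is represented by $([e_\beta])_{\beta\in I}$. It is not zero, because every $[e_\beta]$ is non-zero and $I$ meets every interval $[\beta_0,\gamma)$ with $\beta_0<\gamma$. So $g$ is essential.

Step 2: each $I_n$ is non-empty. Choose $v\ne0$ in $D$. By (a), the composite of $q:P(L_0)\to L_0$ and $-\otimes v:L_0\to X_n$ equals $pf$ for some $f$ with $df=0$. Then $pfi=0$. The cycle $e_0=t_0(f)(1_0)$ is sent by $p$ to $v\in D=t_0X_n$, so it is not a boundary. By step 1, $1\in I_n$.

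Step 3: the ordinal $\gamma_{n-1}:=\sup\{\beta+1:\beta\in I_{n-1}\}$ belongs to $I_n$. Take $I=I_{n-1}$ and $E=\bigoplus_{\beta\in I}L_\beta$. Choose essential morphisms $g_\beta:L_\beta\to Q_{n-1}$, and let $g:E\to Q_{n-1}$ be their sum. By (b), there is an $f:P(E)\to Q_n$ with $df=gq$ and $pf=0$. In particular, $dfi=gqi=0$.

The class of $f(1_\beta)$ in $\tau_\beta Q'_n$ is a lifting of $e_\beta$, and its boundary is $\bar g_\beta\in R_\beta Q_{n-1}$. So $e_\beta$ is a cycle, and the connecting morphism of \eqref{ses} sends $[e_\beta]$ to $[\bar g_\beta]\in H_{n-1}(R_\beta Q)$. This class is not zero, because $\rho_\beta$ is a chain map and $g_\beta$ is essential. Hence $[e_\beta]\ne0$, and step 1 applies.

By step 3, $\gamma_n>\gamma_{n-1}$ for every integer $n$. This is an infinite descending sequence of ordinals, which is impossible.
\end{proof}

\subsection{Modules over a polynomial ring}
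It remains to transport the example to $k[x]$-modules. We use the classical device of encoding operators by subspaces, and subspaces by divisibility (cf.\ \cite{Co}). Put $D=k[x]$ and $K=k(x)$.

\begin{lemma}\label{embed}
There is a functor $\Psi$ from $\A$ to $D$-modules which has a right adjoint $\Psi'$ such that $\Psi'\Psi V\cong V\otimes_kD$, naturally in $V$.
\end{lemma}

\begin{proof}
Regard the objects of $\A$ as vector spaces $V$ with operators $\theta_1,\dots,\theta_m$, which generate the algebra. Let $U_0,\dots,U_{m+2}\subset V^2$ be the two axes, the diagonal, and the graphs of the $\theta_i$. Choose distinct monic primes $q_0,\dots,q_{m+2}$ of $D$, and put
$$\Psi V=V^2\otimes D+\sum_jU_j\otimes D[1/q_j]\ \subset\ V^2\otimes K.$$
This is the pushout of $V^2\otimes D\leftarrow\bigoplus U_j\otimes D\to\bigoplus U_j\otimes D[1/q_j]$, and $U_j\cong V$ naturally as vector spaces. So $\Psi$ preserves colimits, and therefore it has a right adjoint.

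The localisation of $\Psi V$ at a prime $q$ is $V^2\otimes D_{(q)}+U_j\otimes K$ if $q=q_j$, and $V^2\otimes D_{(q)}$ otherwise. Its largest $K$-subspace is $U_j\otimes K$ in the first case and $0$ in the second.

Let $f:\Psi V\to\Psi W$ be $D$-linear. Its $K$-linear extension preserves these localisations, hence the subspaces $U_j\otimes K$. So it is of the form $\varphi\oplus\varphi$, where $\varphi:V\otimes K\to W\otimes K$ commutes with the $\theta_i$. The quotient $V^2/U_j$ is identified with $V$ by one of the maps which send $(v,w)$ to $w$, $v$, $w-v$ or $w-\theta_iv$. Under this identification, $f$ induces $\varphi$. It follows that $\varphi(V)\subset W\otimes D_{(q)}$ for every prime $q$, that is, $\varphi(V)\subset W\otimes D$.

Conversely, every morphism $V\to W\otimes D$ of $\A$ defines such an $f$. Hence $\Hom_D(\Psi V,\Psi W)\cong\A(V,W\otimes D)$, naturally in both variables.
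\end{proof}

\begin{proposition}\label{poly}
If WVP fails, there is an additive cotriple $G'$ on $k[x]$-modules and a complex which receives no $\Pc_{G'}$-equivalence from a $\Pc_{G'}$-complex.
\end{proposition}

\begin{proof}
Let $G'=\Psi G\Psi'$ be the cotriple of the composite adjunction between $\D$ and $D$-modules. Then $\Pc_{G'}$ consists of the retracts of the modules $\Psi P$ with $P\in\Pc$. Let $X$ be the complex with $X_n=L_0$ for all $n$ and with zero differential. Suppose that $Q\to\Psi X$ is a $\Pc_{G'}$-equivalence from a $\Pc_{G'}$-complex.

By adjunction, $\Psi'Q\to\Psi'\Psi X\cong X\otimes D$ is a $\Pc$-equivalence. The terms of $\Psi'Q$ are retracts of objects $P\otimes D$, which are sums of copies of objects $P\in\Pc$. So $\Psi'Q$ is a $\Pc$-complex, contradicting Proposition \ref{nores}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The functor $V\mapsto(1,x:V\rightrightarrows V)$ is a fully faithful left adjoint from $k[x]$-modules to representations of the Kronecker quiver. Its composite with $\Psi$ still has the property stated in Lemma \ref{embed}. So in Theorem \ref{main} one may replace $k[x]$ by the four-dimensional Kronecker algebra.
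\end{remark}

\begin{remark}
We have not decided whether $k[x]$ can be replaced by $\mathbb Z$, nor the dual problem for triples and injective classes on categories of modules. Also, the cofibrant models of Proposition \ref{wvppos} are functorial in $\K(\A)$, but we do not claim that they are functorial in $\Ch(\A)$, as the conventions of \cite{CH} would require.
\end{remark}

\end{document}
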